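\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}
\newtheorem{Exam}[Theo]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\mmod}{\operatorname{mod}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Auslander-Reiten components with bounded loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bricks; depth of a map; additive functions; tilted algebras; Auslander-Reiten components.}
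\subjclass[2020]{16G60, 16G70}

\begin{abstract}
Liu and Xu showed that an infinite semi-stable Auslander-Reiten component with bounded short cycles contains a slice of a tilted quotient algebra. We prove that it is enough to bound the depths of endomorphisms, unless the component is of type $\A_\infty^\infty$, or of type $\tilde\A_{p,q}$ with $\max\{p,q\}\ge 4$. Each of these types does admit a counterexample. In particular, a regular component consisting of bricks is either a connecting component of a tilted quotient algebra or of shape $\Z\A_\infty^\infty$. We deduce that an artin algebra is representation-finite exactly when the non-zero endomorphisms of its indecomposable modules have bounded depth.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an artin algebra with Auslander-Reiten quiver $\Gamma_A$. Restrictions on the cycles of maps between indecomposable $A$-modules have strong consequences. The algebra is representation-finite if there is no cycle, by a theorem of Ringel \cite{R}, or even if there is no short cycle, that is, none of length at most two; see \cite{HL}. Only finitely many components of $\Gamma_A$ have no short cycle, and these have only finitely many $\tau$-orbits; see \cite{L3}. Parallel results of Skowro\'nski concern the infinite radical. For instance, a generalized standard component has only finitely many non-periodic $\tau$-orbits; see \cite{S1}.

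Liu and Xu \cite{LX} brought these two lines together by allowing short cycles whose maps have bounded depth. Their main theorem states that an infinite semi-stable component with bounded short cycles has a finite section which is a slice of a tilted quotient algebra. They deduced that connected components with bounded short cycles are almost acyclic and finite in number, and that $A$ is representation-finite if all its short cycles are bounded. Cycles of length two are essential to their proof: an unwanted map $X\to Y$ is completed to a short cycle by a sectional path from $Y$ to $X$, and both composites may well vanish.

In this paper we bound only the cycles of length one, which we call \emph{loops}. This assumption holds, for example, in any component consisting of bricks. Our main result is that the theorem of Liu and Xu remains valid for every infinite semi-stable component with bounded loops whose type is neither $\A_\infty^\infty$ nor $\tilde\A_{p,q}$ with $\max\{p,q\}\ge4$; see (\ref{main}). This list of exceptions is exact, since each type on it is realized by a component of bricks for which the conclusion fails; see (\ref{ex1}) and (\ref{ex2}). It follows that connected components with bounded loops are almost acyclic, and that all but finitely many of them have shape $\Z\A_\infty^\infty$; see (\ref{components}). We also extend Skowro\'nski's theorem to components having no loop of infinite depth; see (\ref{periodic}). Lastly, an artin algebra with bounded loops is representation-finite; see (\ref{finite}). The point of this last statement is that the base ring is arbitrary; for algebras over an algebraically closed field with few non-bricks, see the survey \cite{MP}.

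Two ideas in the proof are borrowed. Comparing a subadditive function with the null root of a Euclidean subgraph goes back to Happel, Preiser and Ringel \cite{HPR}. Studying images of bounded length between distant $\tau$-shifts is familiar from Kerner's work on wild hereditary algebras \cite{K}.

\section{Preliminaries}

We fix notation and record the known results to be used. Unexplained terms concerning translation quivers, such as section, cut and semi-stable component, are used as in \cite[Section 1]{LX}.

\subsection*{Module category}
Throughout, $A$ is an artin algebra over a commutative artinian ring $R$, modules are finitely generated, and $\ell$ denotes length over $R$. The \emph{depth} of a map is the supremum of the $n$ such that it lies in $\rad^n(\mmod A)$. A \emph{loop} is a non-zero non-invertible endomorphism of an indecomposable module, and a \emph{brick} is an indecomposable module having no loop. We write
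$$\hom(X,Y)=\ell(\Hom_A(X,Y)),\qquad h(X,Y)=\ell(\rad^\infty(X,Y)).$$
A subquiver of $\Gamma_A$ is \emph{generalized standard} if $h$ vanishes on it. A map of finite depth $n$ between indecomposable modules gives rise to a path of length $n$ between them in $\Gamma_A$.

\subsection*{Auslander-Reiten theory}
Besides the basic theory in \cite{ARS}, we need the following facts.

\begin{enumerate}
\item[(A)] If $0\to X\to E\to Y\to0$ is almost split, then
$$0\to\rad^{n-1}(M,X)\to\rad^n(M,E)\to\rad^{n+1}(M,Y)\to0$$
is exact for all $M$ and $n\ge1$, and dually. This is the radical layers theorem of Igusa and Todorov \cite{IT1}; see also \cite{I}. Hence $\rad^\infty(M,-)$ and $\rad^\infty(-,M)$ are exact on almost split sequences.

\item[(B)] A composite of $n$ irreducible maps along a sectional path has depth $n$; see \cite[(13.3)]{IT2}.

\item[(C)] If $P_1\to P_0\to X\to0$ is a minimal projective presentation, then
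$$\hom(X,S)-\hom(S,\tau X)=\hom(P_0,S)-\hom(P_1,S);$$
see \cite{AR}. Thus the left side is linear in the class of $S$ in $K_0(A)$.

\item[(D)] The translation $\tau$ is an equivalence from $\mmod A$ modulo projectives to $\mmod A$ modulo injectives. In particular, it matches the images of $\rad^\infty$ in these two categories.

\item[(E)] If $\Delta$ is a cut of $\Gamma_A$ with $\Hom_A(\Delta,\tau\Delta)=0$, then $\Delta$ is finite by \cite[Lemma 2]{S2}, and $A/\ann(\Delta)$ is tilted with slice $\Delta$ by \cite[(2.8)]{L4}.
\end{enumerate}

\subsection*{Cones}
Let $\Gamma$ be an infinite acyclic left stable component of $\Gamma_A$. It has a section $\Sigma$ with no projective predecessor in $\Gamma_A$; see \cite[(3.3)]{L2}. The predecessors of $\Sigma$ in $\Gamma_A$ are the modules in the $\tau^n\Sigma$ with $n\ge0$, arranged as in $\Z\Sigma$. We say that $\Gamma$ has \emph{type} $\A_\infty^\infty$ if $\Sigma$ is a trivially valued doubly infinite line, and \emph{type} $\tilde\A_{p,q}$ if $\Sigma$ is a trivially valued cycle with $p$ arrows in one direction and $q$ in the other. The types $\A_\infty^\infty$ and $\tilde\A_{p,q}$ with $\max\{p,q\}\ge4$ are called \emph{exceptional}. The same terms apply dually to right stable components.

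Let $O\in\tau^n\Sigma$ with $n\ge1$. The \emph{cone} with \emph{apex} $O$ is the full subquiver $\Omega$ of $\Gamma_A$ formed by the predecessors of $O$. It contains no projective or injective module. We put $O_m=\tau^mO$ and $\Omega_m=\tau^m\Omega$, the cone with apex $O_m$. The $\Omega_m$ have empty intersection, and every cone in $\Gamma$ contains one of them. The subquiver $\Omega\setminus\Omega_1$ is a section of $\Gamma$ and a cut of $\Gamma_A$. Since $\Omega$ is acyclic and closed under predecessors, every loop on a module in $\Omega$ has infinite depth.

\section{Additive functions on cones}

This section is combinatorial. We keep an infinite acyclic left stable component $\Gamma$ with section $\Sigma$ as above.

We first unfold $\Sigma$ to a tree. For adjacent $\tau$-orbits $a,b$, let $d_{ab}$ be the number of indecomposable summands from $b$ in the middle term of an almost split sequence ending at a predecessor of $\Sigma$ in $a$. Let $\T$ be the tree, with a map to the orbit graph, in which every vertex over $a$ has exactly $d_{ab}$ neighbours over $b$. Choose a vertex $o$ of $\T$ and a cone $\Omega$ whose apex $O$ lies in the corresponding orbit. Write $|x|$ for the distance from $o$ to $x$. For $x\ne o$, let $x'$ be the neighbour of $x$ closer to $o$.

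Set $M(o,0)=O$, let $M(x,|x|)$ be the immediate predecessor of $M(x',|x'|)$ in the orbit under $x$, and put $M(x,t+2)=\tau M(x,t)$. This defines $M(x,t)$ for $t\ge|x|$ with $t\equiv|x|\pmod 2$. These modules exhaust $\Omega$, possibly with repetitions, and the almost split sequences ending in $\Omega$ are
$$0\to M(x,t+2)\to\textstyle\bigoplus_{y\sim x}M(y,t+1)\to M(x,t)\to0.$$
We call them the \emph{meshes} of $\Omega$.

By a \emph{function} we mean a map $u$ from $\Omega$ to the non-negative integers, extended additively to direct sums. We write $u(x,t)$ for $u(M(x,t))$. Call $u$ \emph{subadditive} if
$$u(x,t)+u(x,t+2)\ge\textstyle\sum_{y\sim x}u(y,t+1)$$
on every mesh, \emph{additive} if equality always holds, and \emph{evanescent} if $u$ vanishes on some $\Omega_m$. For any module $S$, the functions $h(S,-)$ and $h(-,S)$ are additive by (A). The function $\hom(S,-)$ is subadditive, with equality on each mesh whose right end is not a summand of $S$. The dual statement holds for $\hom(-,S)$.

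A subadditive function satisfies $u(y,t)\le u(x,t-1)+u(x,t+1)$ for $x\sim y$. Iterating this along the path between $o$ and a vertex $x$ with $|x|=d$ gives
\begin{align}
u(x,t)&\le\textstyle\sum_{i=0}^d\binom di\,u(o,t-d+2i),\label{H1}\\
u(o,t)&\le\textstyle\sum_{i=0}^d\binom di\,u(x,t-d+2i)\qquad(t\ge2d).\label{H2}
\end{align}
By (\ref{H1}), $u$ vanishes on $\Omega_m$ as soon as $u(O_n)=0$ for all $n\ge m$.

The tree $\T$ is not Dynkin. Indeed, $\ell$ is a positive additive function, whereas a Coxeter transformation of Dynkin type has finite order and no non-zero fixed vector. So either $\T$ is one of $\tilde\D_n$, $\tilde\E_6$, $\tilde\E_7$, $\tilde\E_8$, $\A_\infty$, $\D_\infty$, $\A_\infty^\infty$, or it properly contains a Euclidean tree. In the latter case we call $\T$ \emph{wild}.

If $\T$ contains a Euclidean tree, we fix one, say $\T'$, with minimal positive null root $\delta$, and we choose $o\in\T'$ with $\delta_o$ maximal. Then $\delta_{y'}\ge\delta_y$ for all $y\ne o$ in $\T'$, strictly so in type $\tilde\E$. A \emph{height} is a map $s:\T'\to\Z$ such that all $M(x,s(x))$ are defined and the values at adjacent vertices differ by one. Given a function $u$, put
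$$\Phi(s)=\sum\big(\delta_y\,u(x,s(x))-\delta_x\,u(y,s(y))\big),$$
the sum running over the adjacent $x,y\in\T'$ with $s(x)>s(y)$. Raising a local minimum $s(x)=t$ to $t+2$ increases $\Phi$ by
\begin{equation}\label{raise}
2\delta_x\Big(u(x,t)+u(x,t+2)-\sum_{y\sim x,\ y\in\T'}u(y,t+1)\Big).
\end{equation}
If $s\le\bar s$ are heights, one passes from $s$ to $\bar s$ by such moves, always raising a lowest vertex at which they differ. For the heights $s_n^\pm(x)=2n\pm|x|$, collecting coefficients gives
\begin{equation}\label{flux}
\pm\Phi(s_n^\pm)=-2\delta_o\,u(O_n)+2\sum_{o\ne y\in\T'}(\delta_{y'}-\delta_y)\,u(y,2n\pm|y|).
\end{equation}

For the remainder of this section, $\T$ is wild.

\begin{Lemma}\label{growth}
For each $\lambda>0$ there is an integer $N(\lambda)\ge1$ such that the following hold for every subadditive function $u$.
\begin{enumerate}
\item If $u$ is not evanescent, then $u(O_n)>0$ for all large $n$.
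\item If $u$ is evanescent, then $u(O_m)\ge\lambda\,u(O_k)$ whenever $k\ge m+N(\lambda)$. In particular, $u$ vanishes on $\Omega_{N(\lambda)}$ if $u(O_0)<\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $z\notin\T'$ adjacent to $\T'$, and let $r$ be the maximum of $|x|$ on $\T'\cup\{z\}$. If $n\ge m+r$, then $s_m^+\le s_n^-$. All the increments (\ref{raise}) are non-negative, and those at $z'$ are at least $2u(z,t+1)$. Hence (\ref{flux}) yields
$$\delta_o\big(u(O_m)+u(O_n)\big)\ge\sum_{2m+|z|\le t\le2n-|z|}u(z,t).$$
Setting $\kappa=1/(2^r\delta_o)$ and using (\ref{H2}), we obtain
$$u(O_m)+u(O_n)\ge\kappa\sum_{k=m+r}^{n-r}u(O_k).$$
If $u$ is not evanescent, the right side tends to infinity with $n$. This proves the first statement.

If $u$ is evanescent, put $\sigma_m=\sum_{k\ge m}u(O_k)$. Taking $n$ large gives $u(O_m)\ge\kappa\sigma_{m+r}$, and so $\sigma_m\ge(1+\kappa)\sigma_{m+r}$. Therefore $u(O_m)\ge\kappa(1+\kappa)^i\sigma_{m+(i+1)r}$ for all $i\ge0$, which proves the second statement.
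\end{proof}

An \emph{arm} of $\T$ is an infinite path $y_0,y_1,\dots$ of distinct vertices in which $y_0$ has degree at least three and the other vertices have degree two. As $o$ is a branch vertex or lies between two of them, we have $|y_l|=d+l$, where $d=|y_0|$. To the arm we attach the modules
$$X_{i,j}=M(y_{j-i},\,d+i+j)\in\Omega_i\quad(0\le i\le j),\qquad C_j=X_{j,j}.$$
They are pairwise non-isomorphic, because the distance from a vertex of $\T$ to the nearest branch vertex depends only on the orbit under it. The meshes ending at them are
\begin{gather*}
0\to X_{i+1,j+1}\to X_{i,j+1}\oplus X_{i+1,j}\to X_{i,j}\to0\qquad(i<j),\\
0\to C_{j+1}\to X_{j,j+1}\oplus Y_j\to C_j\to0,
\end{gather*}
where $Y_j$ has at least two indecomposable summands and $Y_{j+1}=\tau Y_j$. We write
$$\nabla u(j)=u(X_{j,j+1})-u(C_j).$$

\begin{Lemma}\label{arm}
Fix an arm and a subadditive function $u$.
\begin{enumerate}
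\item Given $j$, if $u$ is additive on the meshes ending at the $X_{i,j}$ with $i<j$, then $\nabla u(j)=u(X_{i,j+1})-u(X_{i,j})$ for all $i\le j$.
\item If $u$ is additive on the meshes ending at $C_j$ and $C_{j+1}$, and $\nabla u(j)=\nabla u(j+1)=0$, then $u(C_{j+1})\le u(C_{j+2})$.
\item There are irreducible maps $w_{i,j}:X_{i,j+1}\to X_{i,j}$ with the following properties. Let $F$ be an additive functor, of either variance, which is exact on the meshes of $\Omega$. If $F$ vanishes on $\Omega_j$, then $F(w_{i,j})$ is bijective. If $F$ is contravariant and $F(C_{j+1})=0$, then $F(w_{i,j})$ is surjective.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first statement is immediate. In the second, $u(C_{j+1})=u(Y_j)$ and $u(C_{j+2})=u(Y_{j+1})$. The meshes ending at the summands of $Y_j$ give $u(Y_j)+u(Y_{j+1})\ge2u(C_{j+1})$, and the inequality follows.

For the third, take $w_{j,j}$ from a mesh ending at $C_j$. Having chosen $w_{i+1,j}$, complete it to an almost split sequence ending at $X_{i,j}$, and let $w_{i,j}$ be the opposite side of the resulting square. The functor $F$ makes these squares bicartesian, so the kernel and cokernel of $F(w_{i,j})$ do not depend on $i$. For $i=j$, both claims are clear.
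\end{proof}

The next lemma shows that an evanescent additive function must escape along an arm.

\begin{Lemma}\label{front}
Let $u$ be additive, evanescent and non-zero on $\Omega_1$. Then there are an arm and an integer $i$ such that $u(X_{i,j})>0$ for all large $j$.
\end{Lemma}

\begin{proof}
Whenever $u(x,-)\ne0$, let $\theta(x)$ be the largest $t$ with $u(x,t)>0$. By additivity, $u(y,t)=0$ for $y\sim x$ and $t\ge\theta(x)+3$, while
$$u(x,\theta(x))=\textstyle\sum_{y\sim x}u(y,\theta(x)+1).$$
So $x$ has a neighbour $y$ with $\theta(y)=\theta(x)+1$. Starting from a vertex $x_0$ with $\theta(x_0)\ge|x_0|+2$, we get a path $x_0,x_1,\dots$ of distinct vertices with $t_l:=\theta(x_l)=t_0+l\ge|x_l|+2$. The positive integers $u(x_l,t_l)$ do not increase, so they are eventually equal to some $a>0$.

Let $l$ be large, and let $y\ne x_{l+1}$ be a neighbour of $x_l$. Then $u(y,t_l+1)=0$, and the mesh ending at $M(y,t_l-1)$ gives $u(y,t_l-1)\ge a$. Put $b_l=u(x_l,t_l-2)$. The mesh ending at $M(x_l,t_l-2)$ now gives
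$$b_l\ge b_{l+1}+(\deg x_l-2)\,a.$$
As the $b_l$ are non-negative, $\deg x_l=2$ for all large $l$. Since $\T$ has a branch vertex, the path eventually runs outwards along an arm. There $M(x_l,t_l)=X_{i,j}$ with $i$ constant and $j$ increasing by one at each step.
\end{proof}

\section{Cones of bricks}

We now show that, outside the exceptional types, a cone of bricks contains a generalized standard cone. We keep the notation of Section 2. Since we may pass to a smaller cone, the vertex $o$ can be chosen freely.

\begin{Prop}\label{wild}
Suppose that $\T$ is wild and that $\Omega$ consists of bricks. Then some $\Omega_m$ is generalized standard.
\end{Prop}

\begin{proof}
For a module $S$, write $f_S=\hom(S,-)$ and $g_S=\hom(-,S)$. The values of both functions at $O_0$ are at most $\ell(S)\ell(O_0)$.

\smallskip
\emph{Step 1. For every $b$ there is an $m$ such that each non-zero map between modules in $\Omega_m$ has an image of length greater than $b$.}

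The least length of such an image does not decrease with $m$. Suppose that it equals $s$ for all $m\ge m_0$. Take $\lambda>s\,\ell(O_0)$ and $m\ge\max\{m_0,N(\lambda)\}$, and let $S$ be an image of length $s$ of a map between modules in $\Omega_m$. By Lemma \ref{growth}, neither $f_S$ nor $g_S$ is evanescent, and there are non-zero maps $O_n\to S$ and $S\to O_n$ for all large $n$. By the minimality of $s$, the first is surjective and the second is injective. As $O_n$ is a brick, $O_n\cong S$ for all large $n$, which is absurd.

\smallskip
\emph{Step 2. After replacing $\Omega$ by some $\Omega_m$, we may assume that}
\begin{enumerate}
\item[(a)] \emph{$\tau$ induces a fully faithful functor on $\Omega$, and $h(\tau X,\tau Y)=h(X,Y)$;}
\item[(b)] \emph{a module $S$ with $g_S$ evanescent has no direct summand in $\Omega$.}
\end{enumerate}

A map factoring through a projective or an injective module is a sum of maps whose images have length at most $\ell(A)$. So (a) follows from Step 1 and (D). For (b), let $S\in\Omega_{N(1)}$. The function $g_S-h(-,S)$ is subadditive and positive at $S$. It vanishes at $O_0$, which is not a predecessor of $S$. By Lemma \ref{growth}(2) it is not evanescent, and hence neither is $g_S$.

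\smallskip
\emph{Step 3. For each arm there is an integer $j_*\ge0$ such that, whenever $S$ is a module with $\nabla f_S(j)=\nabla g_S(j)=0$ for all large $j$, we have}
\begin{equation}\label{euler}
\nabla g_S(j)=\nabla f_S(j+1)\quad\text{for all } j\ge j_*.
\end{equation}

By (C), the sequences $(\nabla g_S(j)-\nabla f_S(j+1))_{j\ge0}$, with $S$ arbitrary, span a finite dimensional $\mathbb Q$-space. Take $j_*$ beyond the supports of a basis of its subspace of finitely supported sequences.

\smallskip
\emph{Step 4. Given an arm and $i>j_*$, no non-zero module $S$ with $g_S$ evanescent is a quotient of $X_{i,j}$ for all large $j$.}

Suppose that $S$ is such a module. By (b), $\Hom_A(S,-)$ and $\Hom_A(-,S)$ are exact on the meshes of $\Omega$. Let $n\ge i$ be least such that $S$ is a quotient of $X_{i,j}$ for all $j\ge n$. A proper quotient of a brick has no non-zero map to it. So $f_S(X_{i,j})=0$ for $j\ge n$, and thus $\nabla f_S(j)=0$ for $j\ge n$. Since $g_S$ is evanescent, (\ref{euler}) applies and gives $\nabla g_S(j)=0$ for $j\ge n-1$. By Lemma \ref{arm}(2),
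$$g_S(C_n)\le g_S(C_{n+1})\le\cdots,$$
whence $g_S(C_n)=0$. In particular $n>i$. By Lemma \ref{arm}(3), an epimorphism $X_{i,n}\to S$ factors through $X_{i,n-1}$. This contradicts the choice of $n$.

\smallskip
\emph{Step 5. The function $f_Z$ is evanescent for every $Z\in\Omega$.}

Suppose not. By (a) we may take $Z\in\Omega_1$. Let $S$ be a quotient of $Z$ of least length with $f_S$ not evanescent, and take $\lambda>\ell(S)\ell(O_0)$. If $S'$ is the image of a non-zero map $S\to O_n$ with $n\ge N(\lambda)$, then $f_{S'}$ is not evanescent by Lemma \ref{growth}(2). Hence the map is injective. By Lemma \ref{growth}(1), $S$ embeds in $O_n$ for all large $n$.

Step 1 now shows that $g_S$ is evanescent. It is additive by (b), and $g_S(Z)>0$. By Lemmas \ref{front} and \ref{arm}(3), there are an arm and a map $\chi:X_{i,j_0}\to S$ such that
$$\chi\,w_{i,j_0}w_{i,j_0+1}\cdots w_{i,j}\ne0\quad\text{for all }j\ge j_0.$$
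Compose these maps with an embedding $S\to O_n$, and apply $\tau^t$ with $t=j_*+1$. We obtain non-zero maps $X_{i+t,j}\to O_{n+t}$, for $j\ge j_0+t$, with decreasing images. Their eventual image $S''$ is a non-zero quotient of $X_{i+t,j}$ for all large $j$. Its length is at most $\ell(X_{i+t,j_0+t})$, a bound independent of $n$. If $n$ is large enough, then $g_{S''}$ is evanescent by Step 1. This contradicts Step 4.

\smallskip
\emph{Step 6. The function $h(Z,-)$ vanishes on $\Omega_1$ for every $Z\in\Omega$.}

Suppose not. By Step 5 and Lemma \ref{front}, there are an arm and an integer $k$ with $h(Z,X_{k,j})>0$ for all large $j$. With $d$ and $j_*$ the integers attached to this arm, put
$$N=N(4^d+1),\qquad n=j_*+d+2,\qquad j_1=k-N-d-1.$$
Replacing $Z$ by $\tau^tZ$ replaces $k$ by $k+t$, by (a). So we may assume that $j_1\ge n+N$.

Lemma \ref{arm}(3), applied to $\rad^\infty(Z,-)$, provides non-zero maps $\varphi_j:Z\to X_{k,j}$ with $\varphi_j=w_{k,j}\varphi_{j+1}$ for all large $j$. Their kernels decrease and so become stationary. Hence some indecomposable quotient $S$ of $Z$ embeds in $X_{k,j}$ for all large $j$. Put $f=f_S$ and $g=g_S$. Then $f\le f_Z$ is evanescent, and $f$ is non-zero on $\Omega_k$. For large $j$, the module $S$ is none of the $X_{i,j}$, and it is a proper submodule of the brick $X_{k,j}$. Thus $g(X_{k,j})=0$, and $\nabla g(j)=0$ by Lemma \ref{arm}(1). Therefore (\ref{euler}) holds for $S$.

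We claim that $g(O_m)=0$ for $m\le k-N$. Otherwise $u=\hom(O_m,-)$ is non-zero on $\Omega_k$, so $u(O_l)>0$ for some $l\ge k$. Since $\End(O_m)$ is a division ring, $u(O_l)\ge u(O_m)$. As $u$ is evanescent by Step 5, this contradicts Lemma \ref{growth}(2).

By the claim and (\ref{H1}), $g(C_j)=g(X_{j,j+1})=0$ for $j\le j_1$. In particular $S\not\cong C_j$, so $f$ is additive on the mesh ending at $C_j$ for $j\le j_1$. Moreover, (\ref{euler}) gives $\nabla f(j)=0$ for $j_*<j\le j_1$. By Lemma \ref{arm}(2), $f(C_j)$ is non-decreasing for $n-d\le j\le j_1$. Now (\ref{H2}) and (\ref{H1}) give
$$f(O_n)\le2^df(C_{j_1})\le4^df(O_l)\quad\text{for some } l\ge j_1.$$
On the other hand, $f(O_n)\ge(4^d+1)f(O_l)$ for every $l\ge j_1$, by Lemma \ref{growth}(2). It follows that $f(O_n)=0$, and then that $f(O_l)=0$ for all $l\ge j_1$. So $f$ vanishes on $\Omega_k$, a contradiction.
\end{proof}

The other trees are handled by direct computation.

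\begin{Prop}\label{tame}
Suppose that $\T$ is not wild, that the type of $\Gamma$ is not exceptional, and that $\Omega$ consists of bricks. Then some $\Omega_m$ is generalized standard.
\end{Prop}

\begin{proof}
Let $K$ be the $\mathbb Q$-space generated by the classes $[X]$ with $X\in\Omega$, subject to the relations given by the meshes. By (A), $h$ is a bilinear form on $K$. It is non-negative on modules, and $h(X,X)=0$ for $X\in\Omega$.

\smallskip
\emph{Case 1: $\T$ is of type $\tilde\E$.} Here $\T'=\T$. Let $n\ge r=\max|x|$ and $u=h(O_n,-)$. By (\ref{raise}), $\Phi(s_n^-)=\Phi(s_n^+)$. As $u(O_n)=0$, (\ref{flux}) shows that $\Phi(s_n^-)\le0\le\Phi(s_n^+)$. So both vanish, and $u(y,2n+|y|)=0$ for all $y$. These values determine an additive function, whence $u=0$. Applying (\ref{H1}) in the first variable, we see that $h$ vanishes on $\Omega_r$.

\smallskip
\emph{Case 2: $\T=\A_\infty$.} Take $o$ to be the end vertex. The classes of the modules in $\Omega$ are the sums $[O_i]+\dots+[O_j]$ with $i\le j$. Hence $h(O_i,O_j)=0$ for all $i,j$, and $h=0$.

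\smallskip
\emph{Case 3: $\T$ is $\tilde\D_{n+2}$ with $n\ge2$, or $\D_\infty$, or a line with a vertex whose two neighbours lie over the same orbit.} In the last two situations put $n=\infty$. For the line, take the given vertex as $o=y_0$, and number one half of the line $y_0,y_1,\dots$. Otherwise take $o$ to be a leaf, and merge the two leaves at each forked end into one vertex, which carries the direct sum of the two modules. This gives a path $y_0,y_1,\dots$ of length $n$, with $o$ merged into $y_0$.

Put $X_{i,j}=M(y_{j-i},i+j)$ for $1\le i\le j\le i+n$, and $U_i=\frac12[X_{i,i}]$. The meshes at $y_0$ give $[X_{i,i+1}]=U_i+U_{i+1}$, and induction gives $[X_{i,j}]=U_i+U_j$. Since $X_{i,j}$ is a brick for $0<j-i<n$, we get $h(U_i,U_j)=0$ whenever $|i-j|<n$. If $n=\infty$, then $h$ vanishes on $\Omega_1$. If $n$ is finite, the meshes at $y_n$ show that $V=U_{j+n}-U_j$ is independent of $j$. For $i\ge n$ we have
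$$h(U_i,V)=h(U_i,U_{i+1})-h(U_i,U_{i+1-n})=0.$$
So $h(U_i,U_j)=0$ for all $j$, and $h$ vanishes on $\Omega_n$.

\smallskip
\emph{Case 4: $\T$ is any other line.} Then $\Sigma$ is a trivially valued line or cycle. By hypothesis it has type $\tilde\A_{p,q}$ with $p,q\le3$. Identify $\T$ with $\Z$, and put $X_{i,j}=M(j-i,i+j)$ for $i,j\ge0$. With a suitable orientation, $X_{i+p,j}=X_{i,j+q}$. An additive function has the form $u(X_{i,j})=\alpha_i+\beta_j$, and so
\begin{equation}\label{slope}
u(X_{i+p,j})-u(X_{i,j})=u(X_{i,j+q})-u(X_{i,j})
\end{equation}
is independent of $i$ and $j$. This constant is zero if $u$ vanishes at some $X_{i,j}$ with $i\ge p$. After replacing $\Omega$ by $\Omega_p$, therefore, $h(X_{i,j},X_{k,l})$ depends only on $i,k$ modulo $p$ and $j,l$ modulo $q$. Moreover,
$$h(X_{i,j},X_{k,l})=h(X_{i,j},X_{k,j})+h(X_{i,j},X_{i,l}).$$
By symmetry it suffices to show that $h(X_{i,j},X_{k,j})=0$.

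Let $\theta_i:X_{i+1,j}\to X_{i,j}$ be irreducible. Applying (\ref{slope}) to $\ell$, we see that whether $\theta_i$ is injective or surjective depends only on $i$ modulo $p$, and not on $j$. In either event, a non-zero map $X_{i,j}\to X_{i+1,j}$ would compose with $\theta_i$ to a loop. Thus $h(X_{i,j},X_{k,j})=0$ if $k\equiv i$ or $k\equiv i+1$. This settles $p\le2$.

Let $p=3$. Call a residue $i$ \emph{bad} if there is a non-zero $\varphi\in\rad^\infty(X_{i+1,j},X_{i,j})$ for some $j$. We may take $i,j\ge1$. By the preceding paragraph, $\theta_{i-1}\varphi=0$ and $\varphi\theta_{i+1}=0$. So $\theta_{i-1}$ is surjective and $\theta_{i+1}$ is injective. Since $i+2\equiv i-1$, two consecutive residues cannot both be bad.

If $\theta_i$ is surjective, then $\varphi$ does not factor through a projective module. For otherwise $\varphi=\theta_i\psi$ with $\psi$ an automorphism of the brick $X_{i+1,j}$, and $\varphi$ would be irreducible. By (D), $i+1$ is then bad. Dually, if $\theta_i$ is injective, then $\varphi$ does not factor through an injective module, and $i-1$ is bad. Hence no residue is bad.
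\end{proof}

\section{Components with bounded loops}

We can now prove the main theorem, show that it is sharp, and draw its consequences.

\begin{Defn}
A full subquiver of $\Gamma_A$ has \emph{bounded loops} if there is an integer $b$ such that all but finitely many of its modules have no loop of depth greater than $b$.
\end{Defn}

This holds if the subquiver has bounded short cycles in the sense of \cite{LX}. It also holds if all but finitely many of its modules are bricks. We begin by strengthening \cite[(3.2)]{LX}.

\begin{Lemma}\label{acyclic}
An infinite semi-stable component $\Gamma$ with bounded loops is acyclic.
\end{Lemma}

\begin{proof}
By duality, we may suppose that $\Gamma$ is left stable. Assume that it has an oriented cycle. Then it contains an infinite sectional path $\cdots\to Z_1\to Z_0$ with $Z_{l+s}=\tau^aZ_l$ for all $l$, where $a>s\ge0$. Indeed, if $\Gamma$ is $\tau$-periodic, it is a stable tube by \cite{HPR} and we take $s=0$. Otherwise, see \cite[(2.2)]{L1} and the proof of \cite[(2.3)]{LX}.

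Put $b=a-s$ and $X_{i,l}=\tau^iZ_{l-i}$. For $i<l$, the modules $X_{i,l+1}$ and $X_{i+1,l}$ are distinct immediate predecessors of $X_{i,l}$. Fix $n\ge1$ and $j>na$, and let $W=X_{0,j}=X_{na,j+nb}$. For $0\le i\le na$ and $j\le l\le j+nb$, set
$$v(i,l)=\ell\big(\rad^e(W,X_{i,l})/\rad^{e+1}(W,X_{i,l})\big),\qquad e=(na-i)+(j+nb-l).$$
By (A), $v(i,l)+v(i+1,l+1)\ge v(i,l+1)+v(i+1,l)$. Summing over the rectangle gives
$$v(0,j)+v(na,j+nb)\ge v(0,j+nb)+v(na,j).$$
The two sides of the rectangle starting at $X_{na,j+nb}$ are sectional paths. By (B), the two terms on the right are lengths of non-zero vector spaces over $\End(W)/\rad\End(W)$. So each is at least $v(na,j+nb)$, and hence $v(0,j)>0$. Thus $\Gamma$ has loops of depth $n(a+b)$ for every $n$. Since the finite depths of loops on finitely many modules are bounded, this contradicts the hypothesis.
\end{proof}

\begin{Theo}\label{main}
Let $A$ be an artin algebra, and let $\Gamma$ be an infinite left (respectively, right) stable component of $\Gamma_A$ with bounded loops. Then $\Gamma$ is acyclic. If its type is neither $\A_\infty^\infty$ nor $\tilde\A_{p,q}$ with $\max\{p,q\}\ge4$, then $\Gamma$ has a finite section $\Delta$ with the following properties.
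\begin{enumerate}
\item The algebra $B=A/\ann(\Delta)$ is tilted, and $\Delta$ is a slice in $\Gamma_B$.
\item The predecessors (respectively, successors) of $\Delta$ in $\Gamma_A$ form a subquiver of $\Gamma_B$ which is closed under predecessors (respectively, successors).
\end{enumerate}
\end{Theo}

\begin{proof}
We treat the left stable case. By Lemma \ref{acyclic}, $\Gamma$ is acyclic. Since loops in a cone have infinite depth, a sufficiently small cone consists of bricks. By Propositions \ref{wild} and \ref{tame}, $\Gamma$ contains a generalized standard cone $\Omega$. Let $\Delta=\Omega\setminus\Omega_1$. No module in $\Delta$ is a predecessor of one in $\tau\Delta$, so $\Hom_A(\Delta,\tau\Delta)=0$. By (E), $\Delta$ is finite and the first property holds.

The predecessors of $\Delta$ are the modules in $\Omega$. Each has only finitely many successors in $\Omega$, and each module in $\Omega_1$ embeds in the middle term of the mesh starting at it. By induction, $\Omega$ is cogenerated by $\Delta$, and so it consists of $B$-modules. Its meshes are then almost split in $\mmod B$, which gives the second property.
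\end{proof}

Once $\Gamma$ is known to be acyclic, the proof uses only that some cone consists of bricks. This condition is also necessary for the conclusion, because the modules in a connecting component are directing. The following two examples, over an algebraically closed field $k$, show that no type can be removed from the list of exceptions.

\begin{Exam}\label{ex1}
\emph{There is a gentle algebra with infinitely many regular components of shape $\Z\A_\infty^\infty$ consisting of bricks.} Such components have no finite section.

Take a sphere with four boundary circles $\partial_1,\dots,\partial_4$, each carrying two marked points. Choose a triangulation containing an arc with both ends on $\partial_3$ which separates $\partial_1$ from $\partial_2$. Let $A$ be its Jacobian algebra. Then $\mmod A$ is the quotient of the cluster category of the surface by the arcs of the triangulation, and $\Gamma_A$ is obtained by deleting these arcs; see \cite{BZ,KZ}.

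Let $\gamma$ be a simple arc from $\partial_1$ to $\partial_2$. By \cite[(1.2)]{BZ}, its component consists of the arcs obtained by sliding its two ends along the boundary. These are pairwise non-homotopic and none belongs to the triangulation. So they form a regular component $\Z\A_\infty^\infty$ of $\Gamma_A$. The arc $\gamma[-1]$ arises by moving both ends one step, and it can be drawn to cross $\gamma$ once. By \cite[Section 3]{ZZZ}, the dimension of $\End(\gamma)=\Ext^1(\gamma,\gamma[-1])$ is the minimal number of such crossings. Hence $\gamma$ is a brick. Finally, the isotopy class of the curve enclosing $\partial_1\cup\gamma\cup\partial_2$ is constant on the component, and infinitely many classes occur.
\end{Exam}

\begin{Exam}\label{ex2}
\emph{For all $p\ge4$ and $q\ge1$, there is a left stable component of type $\tilde\A_{p,q}$ consisting of bricks for which the conclusion of Theorem \ref{main} fails.}

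Let $H$ be a path algebra of type $\tilde\A_{p,q}$. Let $E_1,\dots,E_p$ be the simple regular modules in a tube of rank $p$, with $\tau E_{i+1}=E_i$. Let $W$ be the indecomposable module with regular socle $E_1$ and regular length three. As $p\ge4$, the module $T_1=E_1\oplus W\oplus E_3$ has no self-extensions. Let $T=T_0\oplus T_1$ be its basic Bongartz completion. Clearly $T_0$ has no preinjective summand. A regular summand would embed in a power of $T_1$, and so would be the submodule $W'$ of $W$ of regular length two; but $\Ext^1_H(E_3,W')\ne0$. So $T_0$ is preprojective. From $\Hom_H(T_0,\tau W)=0$ we get $\Hom_H(T_0,E_1)=0$. Thus $\Hom_H(T,E_1)=k$ and $\Hom_H(E_3,T)=k$.

Over the tilted algebra $B=\End_H(T)^{\rm op}$, the idempotents $e_1,e_3$ given by $E_1,E_3$ therefore correspond to a simple projective module $S_1$ and a simple injective module $S_3$. The connecting component $\Gamma$ of $\Gamma_B$ is left stable of type $\tilde\A_{p,q}$. It consists of bricks of the form $\Hom_{D^b(H)}(T,Y)$, where $Y$ is preinjective or the shift of a preprojective module; see \cite[(4.9)]{R}. Such a $Y$ satisfies $\sum_i\dim\Hom_{D^b(H)}(E_i,Y)=1$. Hence $e_1X=0$ or $e_3X=0$ for every $X\in\Gamma$.

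Let $A\subset B$ be the subalgebra spanned by $\rad B$, by $e_1+e_3$, and by the idempotents at the other vertices. This glues $S_1$ and $S_3$ to a node, and $\Gamma_A$ arises from $\Gamma_B$ by identifying these two modules; see \cite{MV}. The neighbours of $S_1$ are projective, so $\Gamma$ is a left stable component of $\Gamma_A$. Since $(\rad B)e_1=0=e_3\rad B$, we have
$$\Hom_A(X,X')=\Hom_B(X,X')\oplus\Hom_k(e_3X,e_1X')\qquad(X,X'\in\Gamma).$$
Thus $\Gamma$ consists of bricks over $A$. However, every cone contains a module $X=\Hom_H(T,Y)$ with $Y$ preinjective and $e_3X\ne0$. Then $e_1\tau^2X\ne0$, and so $\Hom_A(X,\tau^2X)\ne0$. Therefore no cone lies in a connecting component of a tilted quotient algebra.
\end{Exam}

We turn to connected components; compare \cite[(3.5), (3.6)]{LX}.

\begin{Theo}\label{components}
Let $A$ be an artin algebra, and let $\cC$ be a connected component of $\Gamma_A$.
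\begin{enumerate}
\item The component $\cC$ has bounded loops if and only if all but finitely many of its modules are bricks. In this case $\cC$ is almost acyclic, and it has only finitely many $\tau$-orbits unless it has a semi-stable component of type $\A_\infty^\infty$.
\item If $\cC$ is semi-regular and not of exceptional type, then it has bounded loops if and only if $A/\ann(\cC)$ is tilted with connecting component $\cC$. This applies to every regular component which is not of shape $\Z\A_\infty^\infty$.
\item All but finitely many components of $\Gamma_A$ with bounded loops are regular of shape $\Z\A_\infty^\infty$.
\end{enumerate}
\end{Theo}

\begin{proof}
(1) Suppose that $\cC$ has bounded loops. Its infinite semi-stable components are acyclic, so $\cC$ is almost acyclic by \cite[(2.6)]{LX}. Hence only finitely many of its modules have loops of finite depth, and all but finitely many are bricks. The converse is trivial. Apart from finitely many $\tau$-orbits, $\cC$ is covered by finitely many semi-stable components; see \cite[(3.1)]{L2}. The last assertion thus follows from Theorem \ref{main}.

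(2) A connecting component consists of bricks. Conversely, suppose that $\cC$ has bounded loops and, say, no projective module. Theorem \ref{main} gives a finite section $\Delta$ of $\cC$. It cogenerates its predecessors and generates its successors, so $\ann(\Delta)=\ann(\cC)$. Hence $\cC$ is the component of the tilted algebra $A/\ann(\cC)$ containing the slice $\Delta$.

It remains to see that a regular component cannot have type $\tilde\A_{p,q}$. In such a component, (\ref{slope}) holds for $u=\ell$ and all $i,j\in\Z$, so the constant is zero. The lengths are then bounded, contrary to \cite[(VI.1.4)]{ARS}.

(3) Only finitely many components are not regular. By (2), the regular ones with bounded loops which are not of shape $\Z\A_\infty^\infty$ have no short cycles. They are finite in number by \cite[(2.8)]{L3}.
\end{proof}

If only the loops of infinite depth are forbidden, we obtain the extension of Skowro\'nski's theorem announced in the introduction.

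\begin{Prop}\label{periodic}
Let $\cC$ be a connected component of $\Gamma_A$ having no semi-stable component of type $\A_\infty^\infty$, and suppose that $\rad^\infty(X,X)=0$ for all $X\in\cC$. Then only finitely many $\tau$-orbits of $\cC$ are not periodic. If $\cC$ is regular, then it is generalized standard.
\end{Prop}

\begin{proof}
A non-periodic semi-stable component with oriented cycles has finitely many $\tau$-orbits; see \cite[(3.6)]{L2}. So does an infinite acyclic one: either its type is $\tilde\A_{p,q}$, or the proof of Theorem \ref{main} applies, because its cones consist of bricks. The first statement follows as in Theorem \ref{components}(1).

A regular component is acyclic or a stable tube; see \cite{HPR,Z}. In the first case, $\cC$ is a connecting component by Theorem \ref{components}(2), and hence generalized standard. In the second, $h$ vanishes on $\cC$ by the computation in Case 2 of Proposition \ref{tame}.
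\end{proof}

Our last result strengthens \cite[(3.8)]{LX}. Here no exception is needed.

\begin{Theo}\label{finite}
An artin algebra $A$ is representation-finite if and only if $\Gamma_A$ has bounded loops.
\end{Theo}

\begin{proof}
The necessity is clear. Suppose that $A$ is representation-infinite with bounded loops. Depths do not increase on passing to a quotient algebra. So we may assume that all proper quotients of $A$ are representation-finite, and in particular that $A$ is connected.

Assume that $\rad^\infty(Y_0,A)\ne0$ for some indecomposable $Y_0$. Factoring repeatedly through minimal left almost split maps, we find irreducible maps $f_l:Y_{l-1}\to Y_l$ between indecomposable modules with
$$\rad^\infty(Y_l,A)f_l\cdots f_1\ne0\quad\text{for all }l.$$
These submodules of $\Hom_A(Y_0,A)$ decrease, so they contain a common map $\psi\ne0$. Write $\psi=\psi_lf_l\cdots f_1$ with $\psi_l\in\rad^\infty(Y_l,A)$. For $y\in Y_l$, the endomorphism $z\mapsto\psi_l(z)y$ lies in $\rad^\infty(Y_l,Y_l)$. Hence the image of $\psi$ annihilates all the $Y_l$ outside finitely many isomorphism classes. By the Harada-Sai lemma, the $Y_l$ have unbounded length. So a proper quotient of $A$ is representation-infinite, a contradiction.

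Thus $\rad^\infty(-,A)=0$, and $\rad^n(A,A)=0$ for some $n$. A non-zero map $X\to A$ has a non-zero composite with some map $A\to X$, so its depth is less than $n$. Since $\Gamma_A$ is locally finite, only finitely many indecomposable $X$ have $\Hom_A(X,A)\ne0$. Dually, only finitely many have $\Hom_A(DA,X)\ne0$. Hence all but finitely many indecomposable modules have both projective and injective dimension at most one. A connected representation-infinite artin algebra with this property is concealed; see \cite[Section 3]{S3}. Therefore $\Gamma_A$ has a regular component which is a stable tube or of shape $\Z\A_\infty$. Both contradict Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} M. Auslander and I. Reiten, ``Modules determined by their composition factors,'' Illinois J. Math. 29 (1985) 280--301.

\bibitem{ARS} M. Auslander, I. Reiten and S. Smal\o, ``Representation Theory of Artin Algebras,'' Cambridge Studies in Advanced Mathematics 36 (Cambridge University Press, 1995).

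\bibitem{BZ} T. Br\"ustle and J. Zhang, ``On the cluster category of a marked surface without punctures,'' Algebra Number Theory 5 (2011) 529--566.

\bibitem{HL} D. Happel and S. Liu, ``Module categories without short cycles are of finite type,'' Proc. Amer. Math. Soc. 120 (1994) 371--375.

\bibitem{HPR} D. Happel, U. Preiser and C. M. Ringel, ``Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules,'' Lecture Notes in Math. 832 (Springer, 1980) 280--294.

\bibitem{IT1} K. Igusa and G. Todorov, ``Radical layers of representable functors,'' J. Algebra 89 (1984) 105--147.

\bibitem{IT2} K. Igusa and G. Todorov, ``A characterization of finite Auslander-Reiten quivers,'' J. Algebra 89 (1984) 148--177.

\bibitem{I} O. Iyama, ``$\tau$-categories I: Ladders,'' Algebr. Represent. Theory 8 (2005) 297--321.

\bibitem{K} O. Kerner, ``Tilting wild algebras,'' J. London Math. Soc. 39 (1989) 29--47.

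\bibitem{KZ} S. Koenig and B. Zhu, ``From triangulated categories to abelian categories: cluster tilting in a general framework,'' Math. Z. 258 (2008) 143--160.

\bibitem{L1} S. Liu, ``Semi-stable components of an Auslander-Reiten quiver,'' J. London Math. Soc. 47 (1993) 405--416.

\bibitem{L2} S. Liu, ``Shapes of connected components of the Auslander-Reiten quivers of artin algebras,'' Canad. Math. Soc. Conf. Proc. 19 (1995) 109--137.

\bibitem{L3} S. Liu, ``On short cycles in a module category,'' J. London Math. Soc. 51 (1995) 62--74.

\bibitem{L4} S. Liu, ``Another characterization of tilted algebras,'' Arch. Math. 104 (2015) 111--123.

\bibitem{LX} S. Liu and J. Xu, ``Auslander-Reiten components with bounded short cycles,'' arXiv:1701.02794 (January 2017).

\bibitem{MV} R. Mart\'{\i}nez-Villa, ``Algebras stably equivalent to $l$-hereditary,'' Lecture Notes in Math. 832 (Springer, 1980) 396--431.

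\bibitem{MP} K. Mousavand and C. Paquette, ``On the bricks (Schur representations) of finite dimensional algebras,'' arXiv:2508.11789.

\bibitem{R} C. M. Ringel, ``Tame Algebras and Integral Quadratic Forms,'' Lecture Notes in Math. 1099 (Springer, 1984).

\bibitem{S1} A. Skowro\'nski, ``Generalized standard Auslander-Reiten components,'' J. Math. Soc. Japan 46 (1994) 517--543.

\bibitem{S2} A. Skowro\'nski, ``Regular Auslander-Reiten components containing directing modules,'' Proc. Amer. Math. Soc. 120 (1994) 19--26.

\bibitem{S3} A. Skowro\'nski, ``Minimal representation-infinite artin algebras,'' Math. Proc. Cambridge Philos. Soc. 116 (1994) 229--243.

\bibitem{ZZZ} J. Zhang, Y. Zhou and B. Zhu, ``Cotorsion pairs in the cluster category of a marked surface,'' J. Algebra 391 (2013) 209--226.

\bibitem{Z} Y. Zhang, ``The structure of stable components,'' Canad. J. Math. 43 (1991) 652--672.

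\end{thebibliography}
\end{document}
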